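\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mF}{\mathsf{F}}
\newcommand{\mS}{\mathsf{S}}
\newcommand{\He}{\mathrm{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\dG}{d_{\mathrm{GHP}}}
\newcommand{\LB}{L_{\mathrm{Brownian}}}
\newcommand{\convd}{\xrightarrow{\ \mathrm{d}\ }}

\title{A short proof of the scaling limit of Kemp's supertrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stufler showed that Kemp's $d$-dimensional binary trees converge, after
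rescaling, to infinitely many Brownian trees with Poisson--Dirichlet masses
glued at their roots. We give a short proof that samples the binary trees of
the last level directly. One singular expansion determines their sizes, and one
fourth moment bound controls everything that was not sampled. The proof needs no
limit theorems for Gibbs partitions, no stable laws, and no intermediate scaling
limits.
\end{abstract}

\maketitle

\section{Introduction and main result}

Nested data structures lead to trees whose vertices carry further trees. A large
random \emph{supertree} of this kind may look quite different from the trees it
is made of. A basic example is due to Kemp~\cite{Kemp}.

Let $\cF_1$ be the class of non-empty binary trees, in which every vertex has an
optional left child and an optional right child. For $d\ge2$, a member of
$\cF_d$ is obtained from a binary tree by joining each of its vertices, by a new
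edge, to the root of its own tree from $\cF_{d-1}$. Thus a tree from $\cF_d$ is
assembled from binary trees, which we call its \emph{blocks}. There is one block
on level $1$, and each vertex on level $j<d$ carries one block on level $j+1$.

If $f_{d,n}$ counts the trees in $\cF_d$ with $n$ vertices, then the series
$F_d(x)=\sum_n f_{d,n}x^n$ satisfy
\[
 F_1(x)=x(1+F_1(x))^2,\qquad F_d(x)=F_1(xF_{d-1}(x)).
\]
Kemp~\cite{Kemp} found that
\begin{equation}\label{eq:kemp}
 f_{d,n}\sim \frac{2^{2-2^{1-d}}}{|\Gamma(-2^{-d})|}\,4^n n^{-1-2^{-d}}.
\end{equation}

For $n\ge d$, let $\mF_{d,n}$ be uniform among these $f_{d,n}$ trees. Given a
rooted tree $T$ with $|T|$ vertices, write $\He(T)$ for its height. Write
$\widehat T$ for its vertex set, equipped with the root, the uniform probability
measure, and the graph distance multiplied by $2^{-3/2}|T|^{-1/2}$.

We use two classical facts about $\mF_{1,m}$, which is a Bienaym\'e--Galton--Watson
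tree with $\mathrm{Bin}(2,1/2)$ offspring conditioned on its size. The first is
Aldous' theorem~\cite{Aldous} (see~\cite{HM} for the topology): in the rooted
Gromov--Hausdorff--Prokhorov sense,
\begin{equation}\label{eq:aldous}
 \widehat{\mF}_{1,m}\convd \LB \qquad\text{as } m\to\infty,
\end{equation}
where $\LB$ is the law of the real tree coded by a Brownian excursion of
duration one. The second is the bound of Addario-Berry, Devroye and
Janson~\cite[Thm.~1.2]{ADJ}: there are $C_0,c_0,C_1>0$ such that, for all
$m\ge1$ and $x>0$,
\begin{equation}\label{eq:height}
 \PP(\He(\mF_{1,m})+1\ge x)\le C_0e^{-c_0x^2/m},
 \quad\text{and hence}\quad
 \EE[(\He(\mF_{1,m})+1)^4]\le C_1m^2.
\end{equation}
(The shift by $1$ only affects the constants.)

To describe the limit for $d\ge2$, let $V_1>V_2>\ldots$ follow the
Poisson--Dirichlet distribution $\mathrm{PD}(\alpha,\theta)$ of Pitman and
Yor~\cite{PY}. Independently, take independent rooted measured spaces
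$X_1,X_2,\ldots$ with law $L$. Multiply the distances in $X_i$ by $V_i^s$ and its
measure by $V_i$, and identify all the roots. The resulting space is denoted by
$\cS(\alpha,\theta,s,L)$. Our aim is a simpler proof of the following result.

\begin{theorem}[Stufler {\cite[Thm.~1.1]{S25}}]\label{te:main}
Fix $d\ge2$. As $n\to\infty$, in the rooted Gromov--Hausdorff--Prokhorov sense,
\[
 \widehat{\mF}_{d,n}\convd \cS(1/2,-2^{-d},1/2,\LB).
\]
\end{theorem}

Formula~\eqref{eq:kemp} comes out of the proof. The accompanying tail bound,
which we do not need for Theorem~\ref{te:main}, takes only a few more lines.

\begin{theorem}[Stufler {\cite[Thm.~1.2]{S25}}]\label{te:bound}
Fix $d\ge1$. There are $C,c>0$ with
$\PP(\He(\mF_{d,n})\ge x)\le Ce^{-cx^2/n}$ for all $n\ge d$ and $x>0$.
\end{theorem}

The proof in~\cite{S25} removes the \emph{first} level and argues by induction on
$d$. It obtains the sizes of the remaining $(d-1)$-dimensional trees from the
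theory of dilute Gibbs partitions~\cite{S24}, which rests on Doney's local
estimates for heavy-tailed random walks~\cite{Doney}, and it recognises their
limit through Handa's correlation functions~\cite{Handa}. The first level and the
small components are bounded separately. The result is a gluing of gluings, which
a fragmentation identity for Poisson--Dirichlet laws brings into the stated form.
In recent work on graphons and permutons, Stufler~\cite[Thm.~3.1]{S26} gave a more
direct and more general treatment of the Gibbs partition step. It lists the
components in size-biased order, and still uses Doney's theorem and moments of
stable laws. Iterated structures are handled there with Pitman's
coagulation--fragmentation duality~\cite{Pitman}.

We work with the \emph{last} level instead, and never form a scaling limit in an
intermediate dimension. We draw $k$ blocks from level $d$ in size-biased order.
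The law of their sizes is given by a $k$th derivative of a generating series, and
one change of variables yields the asymptotics for all $k$ at once. The limit is
already the stick-breaking form of $\mathrm{PD}(1/2,-2^{-d})$. In particular the
blocks that were not drawn, on \emph{all} levels, have small total size. As they
are conditionally uniform binary trees, \eqref{eq:height} shows that they all have
small height. The only substantial results we quote are \eqref{eq:aldous},
\eqref{eq:height} and the transfer theorem of singularity analysis.

Several ingredients are borrowed. Size-biased sampling is the classical route to
Poisson--Dirichlet laws~\cite{PPY}, and the computation in
Proposition~\ref{pro:sizes} has the same form as the one in~\cite{S26}. The
singularity analysis of critical compositions, including supertrees, is developed
in~\cite[Sec.~VI.9]{FS} and~\cite{BKW}. Approximation by finitely many large
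components is also used in~\cite{S25}, where the limit of the last-level sizes
appears as a consequence of the induction. We do not revisit the local limits or
the phase diagram of that paper.

\subsection*{Notation}
Except in Theorem~\ref{te:bound}, $d\ge2$ is fixed, and
\[
 \theta_i=\frac i2-2^{-d},\qquad i\ge0.
\]
None of these numbers is an integer, and only $\theta_0$ is negative. The height
$\He(X)$ of a rooted metric space is the supremum of the distances to its root.
We write $[t^n]A(t)$ for the coefficient of $t^n$ in a series $A$.

\section{Gluing rescaled spaces at their roots}\label{sec:glue}

Let $\KK$ be the space of compact rooted metric spaces with a Borel probability
measure, up to isomorphism. Its topology is induced by the following form of the
rooted Gromov--Hausdorff--Prokhorov distance, see~\cite[Sec.~6]{Miermont}. The
number $\dG(X,X')$ is the infimum of those $\epsilon>0$ for which there are
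\begin{itemize}
\item a Borel correspondence $R\subset X\times X'$ that contains the pair of roots
and satisfies $|d_X(u,v)-d_{X'}(u',v')|\le2\epsilon$ for all $(u,u'),(v,v')\in R$,
and
\item a coupling $\nu$ of the two measures with $\nu(R)\ge1-\epsilon$.
\end{itemize}
If a measurable surjection $\pi:X\to X'$ preserves root and measure, we may take
its graph for $R$. Hence
\begin{equation}\label{eq:collapse}
 \dG(X,X')\le \tfrac12\sup_{u,v\in X}|d_X(u,v)-d_{X'}(\pi u,\pi v)|.
\end{equation}

Take finitely or countably many $X_i\in\KK$, and numbers $x_i\ge0$ with
$\sum_ix_i\le1$. Multiply the distances in $X_i$ by $\sqrt{x_i}$ and its measure by
$x_i$; for $x_i=0$ this leaves a single point. Merge the roots into one root $o$,
so that the distance between points of different pieces is the sum of their
distances to $o$. Finally, add the missing mass $x_0=1-\sum_{i\ge1}x_i$ at $o$. We
denote the result by $\bigvee_i x_i\cdot X_i$.

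\begin{lemma}\label{le:cont}
For fixed $k$, the space $\bigvee_{i\le k}x_i\cdot X_i\in\KK$ depends continuously
on $(x_i,X_i)_{i\le k}$.
\end{lemma}

\begin{proof}
Consider a second family $(x_i',X_i')_{i\le k}$ with $\dG(X_i,X_i')<\epsilon<1$,
witnessed by $R_i$ and $\nu_i$. The union $R$ of the $R_i$ is a correspondence
between the glued spaces. It distorts distances by at most
$4\epsilon+2\max_i|\sqrt{x_i}-\sqrt{x_i'}|\operatorname{diam}X_i$. Let $\nu_0$ be the
point mass at the pair of roots. The measure $\sum_{i=0}^k\min(x_i,x_i')\nu_i$ can be
completed to a coupling, which gives $R$ mass at least
$1-\epsilon-\sum_{i=0}^k|x_i-x_i'|$.
\end{proof}

Now let $Y_i\sim\mathrm{Beta}(1/2,\theta_i)$, $i\ge1$, be independent, and put
\[
 \rho_k=\prod_{i=1}^k(1-Y_i),\qquad W_k=\rho_{k-1}Y_k .
\]
Then $\rho_k=1-W_1-\dots-W_k$. Since $\EE[1-Y_i]=\theta_i/\theta_{i+1}$, we have
\begin{equation}\label{eq:rho}
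 \EE[\rho_k]=\theta_1/\theta_{k+1}\to0\qquad\text{as }k\to\infty,
\end{equation}
so $\sum_iW_i=1$ almost surely. By definition~\cite{PY},
$\mathrm{PD}(1/2,-2^{-d})$ is the law of the decreasing rearrangement of $(W_i)$.
Let $X_1,X_2,\ldots$ be independent with law $\LB$, and independent of $(W_i)$. Set
\[
 \cS=\bigvee_{i\ge1}W_i\cdot X_i,\qquad \cS_k=\bigvee_{i\le k}W_i\cdot X_i .
\]
The order of the pieces is irrelevant, so $\cS$ is distributed like
$\cS(1/2,-2^{-d},1/2,\LB)$.

\begin{lemma}\label{le:limit}
Almost surely, $\cS$ is compact and $\cS_k\to\cS$ as $k\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:aldous}, \eqref{eq:height} and Fatou's lemma, $\EE[\He(X_1)^4]\le C_1$.
Therefore $\eta_k=\sup_{i>k}\sqrt{W_i}\,\He(X_i)$ satisfies
\[
 \EE[\eta_k^4]\le C_1\sum_{i>k}\EE[W_i^2]\le C_1\EE[\rho_k]\to0 .
\]
Being monotone, $\eta_k$ tends to $0$ almost surely. Every neighbourhood of $o$ then
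contains all but finitely many of the compact pieces, so $\cS$ is compact (as
in~\cite[Prop.~2.1]{S25}). Collapsing the pieces with $i>k$ to $o$ gives
$\dG(\cS,\cS_k)\le\eta_k$, by~\eqref{eq:collapse}.
\end{proof}

\section{Size-biased sampling and the Poisson--Dirichlet distribution}

\subsection{Supertrees with $k$ blocks removed}

The numbers $f_{1,m}$ are the Catalan numbers, and
\begin{equation}\label{eq:phi}
 \phi(t):=F_1(t/4)=\frac{1-\sqrt{1-t}}{1+\sqrt{1-t}}=\sum_{m\ge1}p_mt^m,
 \qquad p_m=4^{-m}f_{1,m}\sim\frac{m^{-3/2}}{\sqrt\pi}.
\end{equation}
Define $G_1(t,y)=y$ and $G_{j+1}(t,y)=\phi(tG_j(t,y))$. The recursive description
of the classes shows that
\[
 G_d(t,y)=\sum_{\tau\in\cF_{d-1}}(t/4)^{|\tau|}y^{\ell(\tau)},
\]
where $\ell(\tau)$ is the number of vertices on the last level of $\tau$. Attaching a
binary tree to each of these vertices produces each tree of $\cF_d$ exactly once. For
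$k\ge0$ put
\[
 A_k(t)=(\partial_y^kG_d)(t,\phi(t)),\qquad a_k(r)=[t^r]A_k(t).
\]
Then $4^ra_k(r)$ is the number of ways to choose $\tau$, an ordered list of $k$
distinct vertices on its last level, and a binary tree for each of the other vertices
on that level, with $r$ vertices in total. In particular, $4^na_0(n)=f_{d,n}$.

\begin{lemma}\label{le:coeff}
Let $\gamma=2^{2-2^{1-d}}/(|\Gamma(\theta_0)|\Gamma(\theta_1))$. For each $k\ge0$,
\[
 a_k(n)\sim\gamma\,\Gamma(\theta_{k+1})\,n^{\theta_k-1}\qquad\text{as }n\to\infty.
\]
\end{lemma}

The case $k=0$ is~\eqref{eq:kemp}. We use the transfer theorem of Flajolet and
Odlyzko~\cite{FO}, \cite[Cor.~VI.1]{FS} in the following form. If $A$ is analytic in
$\{|t|<1+\delta\}\setminus[1,\infty)$ for some $\delta>0$, and $A(t)\sim c(1-t)^{-a}$
as $t\to1$ in this domain, with $c\ne0$ and $a\notin\mathbb Z$, then
$[t^n]A(t)\sim c\,n^{a-1}/\Gamma(a)$.

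\begin{proof}[Proof of Lemma~\ref{le:coeff}]
On $\mathbb C\setminus[1,\infty)$ the function $\phi$ is analytic and $|\phi|<1$,
because $\operatorname{Re}\sqrt{1-t}>0$. By induction, each $G_j$ is analytic and of
modulus less than $1$ near every point $(t,y)$ with $|t|\le1$ and $|y|<1$. Hence $A_k$
is analytic at every point $t\ne1$ of the closed unit disc.

Near $t=1$ we substitute
\[
 t=1-z^{2^d},\qquad y=1-2uw,\qquad\text{where } u=z^{2^{d-1}}=\sqrt{1-t},
\]
with $z>0$ small and $w$ real and close to $1$. We claim that for $1\le j\le d$
\begin{equation}\label{eq:puiseux}
 1-G_j(t,y)=z^{2^{d-j}}h_j(z,w),\qquad h_j(0,w)=\kappa_jw^{2^{1-j}},
\end{equation}
where $h_j$ is analytic near $(0,1)\in\mathbb C^2$ and $\kappa_j=2^{2-2^{1-j}}$. For
$j=1$ take $h_1=2w$. If \eqref{eq:puiseux} holds for some $j<d$, then
\[
 1-tG_j=z^{2^{d-j}}g,\qquad g=z^{2^d-2^{d-j}}+(1-z^{2^d})h_j .
\]
Here $g(0,w)=h_j(0,w)$, so $\sqrt g$ is analytic near $(0,1)$. Since
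$1-\phi(x)=2\sqrt{1-x}/(1+\sqrt{1-x})$, the claim for $j+1$ holds with
$h_{j+1}=2\sqrt g/(1+z^{2^{d-j-1}}\sqrt g)$.

The value $y=\phi(t)$ corresponds to $w=1/(1+u)$, and
$\partial_y=-(2u)^{-1}\partial_w$. Differentiating \eqref{eq:puiseux} for $j=d$ gives
\begin{equation}\label{eq:Ak}
 A_k(t)-\mathbf 1_{k=0}
 =-z(-2u)^{-k}(\partial_w^kh_d)\Bigl(z,\frac1{1+u}\Bigr)
 =(1-t)^{-\theta_k}\psi_k\bigl((1-t)^{2^{-d}}\bigr),
\end{equation}
with $\psi_k$ analytic at $0$. As $h_d(0,w)=\kappa_dw^{-2\theta_0}$ and
$\theta_i=\Gamma(\theta_{i+2})/\Gamma(\theta_i)$,
\[
 \psi_k(0)=-\kappa_d\prod_{i=0}^{k-1}\theta_i
 =\gamma\,\Gamma(\theta_k)\Gamma(\theta_{k+1}).
\]
Equation~\eqref{eq:Ak} continues $A_k$ analytically to a small disc around $1$, slit
along $[1,\infty)$. By the first paragraph and compactness, $A_k$ is then analytic in
$\{|t|<1+\delta\}\setminus[1,\infty)$ for some $\delta>0$. The transfer theorem applied
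to~\eqref{eq:Ak} completes the proof.
\end{proof}

\subsection{Sampling the last level}

We draw blocks $T_1,T_2,\ldots$ of $\mF_{d,n}$ as follows. In step $i$, choose a uniform
vertex outside the blocks drawn so far. If it lies on level $d$, let $T_i$ be its block
and set $K_i=|T_i|$. Otherwise the step fails: no block is drawn, and $K_i=0$. The number
of vertices left after $k$ steps is $N_k=n-K_1-\dots-K_k$. It is positive, since the root
is never removed.

\begin{proposition}\label{pro:sizes}
For each $k\ge1$ we have $(K_1,\ldots,K_k)/n\convd(W_1,\ldots,W_k)$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Let $m_1,\ldots,m_k\ge1$ have sum less than $n$, and put $n_i=n-m_1-\dots-m_i$. There are
$4^{n_k}a_k(n_k)\prod_if_{1,m_i}$ ways to choose an $n$-vertex tree from $\cF_d$ together
with an ordered list of $k$ distinct level-$d$ blocks of sizes $m_1,\ldots,m_k$. Given the
tree, such a list is drawn with probability $\prod_im_i/n_{i-1}$. Hence
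\begin{equation}\label{eq:exact}
 \PP(K_1=m_1,\ldots,K_k=m_k)=\frac{a_k(n_k)}{a_0(n)}\prod_{i=1}^k\frac{m_ip_{m_i}}{n_{i-1}}.
\end{equation}
Let $q_n(x)=n^k\,\PP(K_i=\lfloor nx_i\rfloor\text{ for }1\le i\le k)$. This is the density
of $((K_i+U_i)/n)_{i\le k}$, where the $U_i$ are independent uniform variables on $[0,1)$.
Fix $x$ in the open simplex $\{x_i>0,\ \sum_ix_i<1\}$ and put $r_i=1-x_1-\dots-x_i$. By
\eqref{eq:phi}, \eqref{eq:exact} and Lemma~\ref{le:coeff},
\[
 q_n(x)\to q(x):=\frac{\Gamma(\theta_{k+1})}{\Gamma(\theta_1)}\,r_k^{\theta_k-1}
 \prod_{i=1}^k\frac{x_i^{-1/2}}{\sqrt\pi\,r_{i-1}} .
\]
On the other hand, given $W_j=x_j$ for $j<i$, the variable $W_i=r_{i-1}Y_i$ has density
\[
 \frac{\Gamma(\theta_{i+1})}{\sqrt\pi\,\Gamma(\theta_i)}\,
 x_i^{-1/2}\,r_i^{\theta_i-1}\,r_{i-1}^{-\theta_{i-1}},\qquad 0<x_i<r_{i-1}.
\]
The product of these densities over $i\le k$ telescopes to $q(x)$. So $q$, extended by zero
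outside the simplex, is the density of $(W_1,\ldots,W_k)$. Now Scheff\'e's argument applies:
$\int|q-q_n|=2\int(q-q_n)_+\to0$ by dominated convergence.
\end{proof}

No estimate for the lower levels was needed. Since $q$ has total mass one, failed steps
automatically have vanishing probability.

\section{The scaling limit of Kemp's $d$-dimensional binary trees}

Number the vertices of each block in depth-first order. Give the block on level $1$ the empty
word as its \emph{address}, and give the address $ai$ to the block carried by the $i$th vertex
of the block with address $a$. The \emph{frame} of a supertree is its set of addresses together
with the sizes of the corresponding blocks.

\begin{lemma}\label{le:indep}
Given the frame of $\mF_{d,n}$, the blocks are independent, and a block of size $m$ is
distributed like $\mF_{1,m}$. This remains true if we also condition on the outcomes (an
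address or a failure) of the first $k$ sampling steps.
\end{lemma}

\begin{proof}
The supertrees with a given frame correspond bijectively to the choices of one binary tree of
the prescribed size for each address. The conditional law of the outcomes, given the supertree,
depends only on its frame.
\end{proof}

We will also use that a path starting at the root meets at most one block on each level, and
contains at most $\He(B)+1$ vertices of a block $B$.

\begin{proof}[Proof of Theorem~\ref{te:bound}]
If $\He(\mF_{d,n})\ge x$, then some block $B$ has $\He(B)+1\ge x/d$. Put $a=c_0x^2/(d^2n)$. For
$a,y\ge1$ we have $e^{-ay}\le e^{-a}/y$. So if $a\ge1$, Lemma~\ref{le:indep} and
\eqref{eq:height} give
\[
 \PP(\He(\mF_{d,n})\ge x)\le C_0\,\EE\sum_Be^{-an/|B|}
 \le C_0e^{-a}\,\EE\sum_B\frac{|B|}{n}=C_0e^{-a}.
\]
If $a<1$, the probability is at most $e^{1-a}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:main}]
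Fix $k$, and glue the drawn blocks together:
\[
 \mS_{n,k}=\bigvee_{i\le k}\frac{K_i}{n}\cdot\widehat T_i,
\]
where $\widehat T_i$ is a single point if $K_i=0$. By Proposition~\ref{pro:sizes}, each $K_i$
tends to infinity in probability. By Lemma~\ref{le:indep} and~\eqref{eq:aldous}, the conditional
law of $(\widehat T_i)_{i\le k}$ given $(K_i)_{i\le k}$ therefore converges weakly, in
probability, to the law of $(X_i)_{i\le k}$. Thus
$(K_i/n,\widehat T_i)_{i\le k}\convd(W_i,X_i)_{i\le k}$, and Lemma~\ref{le:cont} yields
\begin{equation}\label{eq:finite}
 \mS_{n,k}\convd\cS_k\qquad\text{as }n\to\infty.
\end{equation}

Next we compare $\mS_{n,k}$ with the whole tree. Let $M$ be the maximum of $\He(B)+1$ over all
blocks $B$, on any level, that were not drawn in the first $k$ steps. These blocks have $N_k$
vertices in total. By Lemma~\ref{le:indep} and~\eqref{eq:height},
\begin{equation}\label{eq:rest}
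 \EE[M^4]\le C_1\,\EE\sum_{B\text{ not drawn}}|B|^2\le C_1n\,\EE[N_k].
\end{equation}

Let $\pi:\widehat{\mF}_{d,n}\to\mS_{n,k}$ send each vertex of a drawn block to its copy, and every
other vertex to $o$. This map is onto and preserves the root and the measure. On a drawn block it
preserves distances, since $\sqrt{K_i/n}\cdot K_i^{-1/2}=n^{-1/2}$. For a vertex $v$, let $\bar v$
be the root of $T_i$ if $v\in T_i$ with $i\le k$, and let $\bar v=v$ otherwise. Drawn blocks lie on
the last level, so all strict ancestors of $\bar v$ are in blocks that were not drawn. Hence
$\bar v$ has height at most $dM$. If $u$ and $v$ do not lie in the same drawn block, the path
between them consists of the paths from $u$ to $\bar u$, from $\bar u$ to $\bar v$, and from
$\bar v$ to $v$. The map $\pi$ removes exactly the middle part, which has at most $2dM$ edges.
By~\eqref{eq:collapse},
\[
 \dG(\widehat{\mF}_{d,n},\mS_{n,k})\le dM/\sqrt n .
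\]
Proposition~\ref{pro:sizes} and bounded convergence give $\EE[N_k/n]\to\EE[\rho_k]$. Together with
\eqref{eq:rest} and~\eqref{eq:rho}, this shows that
\begin{equation}\label{eq:approx}
 \limsup_{n\to\infty}\EE\bigl[\dG(\widehat{\mF}_{d,n},\mS_{n,k})^4\bigr]
 \le C_1d^4\,\frac{\theta_1}{\theta_{k+1}} .
\end{equation}

Finally, let $f:\KK\to\mathbb R$ be bounded and $1$-Lipschitz. By \eqref{eq:finite} and
\eqref{eq:approx},
\[
 \limsup_{n\to\infty}\bigl|\EE f(\widehat{\mF}_{d,n})-\EE f(\cS)\bigr|
 \le d\,(C_1\theta_1/\theta_{k+1})^{1/4}+\bigl|\EE f(\cS_k)-\EE f(\cS)\bigr| .
\]
By Lemma~\ref{le:limit}, the right-hand side tends to zero as $k\to\infty$. Hence
$\widehat{\mF}_{d,n}\convd\cS$.
\end{proof}

\end{document}
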